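# A short proof of the degree distribution of random planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Giménez and Noy proved that the degree of a fixed vertex in a random labelled planar graph has a limit law $(d_k)$, with an explicit generating function and tail $d_k\sim ck^{-1/2}q^k$. We give a short proof whose algebra can be checked by hand. We show that the series counting connected planar graphs with root degree $k$ is a Laurent polynomial in three series that do not involve degrees. The limit law then follows from the chain rule, and its generating function fits in a few lines.

## 1. Introduction

### Previous work

Bender, Gao and Wormald [1] counted 2-connected labelled planar graphs, and Giménez and Noy [6] counted all labelled planar graphs. Building on this, Drmota, Giménez and Noy [3] found the limiting degree distribution.

Their proof computes the root-degree series of 3-connected maps from simple quadrangulations and integrates it with Maple. It then carries singular expansions, with the degree marked, through 3-connected graphs, networks, blocks and connected graphs. The resulting formula takes several pages, and the exponent $-1/2$ appears only after non-trivial cancellations.

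Panagiotou and Steger [8] obtained the degree distribution using Boltzmann samplers. Stufler [9] proved local convergence of random planar graphs using condensation in random trees and Gibbs partitions. This implies that the $d_k$ exist, and he refers to [3, 8] for their values.

### The theorem

Let $t\approx0.6263717$ be the solution in $(0,1)$ of
$$\frac{1+2t}{(1+3t)(1-t)}\exp\left(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\right)=2. \tag{1}$$
This is the constant of [1, 6]. Put $\tau=1-t$, $u_1=t/(1+3t)$ and
$$R=\frac{(1+3t)\tau^3}{16t^3},\quad E_*=\frac{3t^2}{\tau(1+3t)},\quad s_*=\frac{(3+t)(1+3t)}{16t},\quad a_*=\frac{16t^3}{(1+3t)^2},\quad \sigma_*=1-\frac1{s_*}.$$
For a real number $\lambda$, put
$$\nu=\frac{R(E_*+\lambda)}{s_*},\qquad \alpha=\frac1{a_*}\left[\frac{RE_*^2}{s_*^2}+\lambda\left(\frac{E_*^2}{(1+E_*)^2}-\frac1{s_*^2}\right)\right],\qquad M=t(3+t)\nu-\tau\alpha-\tau^2. \tag{2}$$
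Define the following functions of a parameter $u$:
$$y=\frac{tu(3+t-4u)}{\tau(1-\tau u)},\qquad w=(1+y)\exp\left(-\frac{\sigma_*y}2-\frac{t\tau u(3-4u)}{2(1+3t)(1-u)}\right)-1, \tag{3}$$
$$\begin{aligned}
A(u)&=Ry-\frac{R\sigma_*}4\,y(2+y)-\frac{\tau^3u}{8t^2}+\frac R2\log\frac{1-\tau u}{1-u},\\
K(u)&=A(u)-\frac{\tau u}2-\frac{\tau^2u^2}{4t}-\frac12\log(1-\tau u),\\
N(u)&=A(u)+\frac{R\nu y^2}{4s_*}+\frac{\alpha\tau^2u^2}{4t}+\frac{M\tau u^2}{4t(1-2u)}.
\end{aligned}$$

**Theorem.** Choose a graph uniformly among the simple planar graphs on $\{1,\dots,n\}$, or among the connected ones.

1. For each $k\ge0$, the probability that vertex 1 has degree $k$ tends to a limit $d_k$, the same in both models. Thus the expected number of vertices of degree $k$ is $(d_k+o(1))n$. Moreover $\sum_kd_k=1$.

2. Let $\lambda\approx227.62$ be the unique solution of the linear equation $N(u_1)=1$. Let $u=u(w)$ be the inverse of (3) at the origin. Then
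$$p(w):=\sum_kd_kw^k=e^{K(u)-K(u_1)}N(u). \tag{4}$$
In particular, each $d_k$ can be computed to any accuracy.

3. As $k\to\infty$, we have $d_k\sim ck^{-1/2}q^k$. Here $q\approx0.67345$ and $c\approx3.0175$ are given by
$$1+\frac1q=\frac1\tau\exp\left(-\frac{t\tau(6+t)}{2(3+t)(1+3t)}\right),\qquad c=e^{K(1/2)-K(u_1)}\,\frac{M\tau}{16t}\sqrt{\frac{2t\theta(1+q)}{\pi(1-t^2)}},$$
where $\theta=\tau-\dfrac{\sigma_*}2-\dfrac{\tau^2(1+t)}{2(1+3t)}$.

### What is new

The limit law and its tail are the main theorem of [3]. The proof, the exact identity in Proposition 1 and the short formula (4) are new. There are three simplifications.

* The series of 3-connected graphs is never computed. It occurs in the decompositions of both graphs and maps, and we eliminate it between the two.
* No singular expansion in the size variable is computed. One application of the chain rule gives $d_k$, and the single unknown constant $\lambda$ is fixed by $\sum d_k=1$.
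* We integrate only after passing to the limit, where both integrands are simple rational functions of $u$. The tail comes from the visible pole of $N$ at $u=1/2$.

Several ingredients are borrowed. Equation (13) is the equation of Brown and Tutte [2] in dual form, and we reprove it. Marking the source degree in the decomposition of simple networks follows [3]. The integration by parts in Section 5 comes from [6]. For maps, it is a known technique to treat root-degree series as functions of the unmarked series; see [4] and [7, Lemma 2].

## 2. Results that we use

The results quoted here are also used in [3]. The asymptotic ones do not involve degrees.

**Transfer.** A $\Delta$-domain at $r>0$ is a set $\{z:|z|<r+\varepsilon,\ z\ne r,\ |\arg(z-r)|>\phi\}$ with $\varepsilon>0$ and $0<\phi<\pi/2$. Put $Z=\sqrt{1-z/r}$. We say that $f$ has *type $3/2$ at $r$* if it is analytic in such a domain and
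$$f=f_0+f_2Z^2+f_3Z^3+O(Z^4)\qquad(z\to r).$$
The transfer theorem [5] then gives
$$[z^n]f=\left(\frac{3f_3}{4\sqrt\pi}+o(1)\right)n^{-5/2}r^{-n}. \tag{5}$$
If instead $f=f_{-1}/Z+O(1)$ with $f_{-1}\neq0$, it gives $[z^n]f\sim f_{-1}(\pi n)^{-1/2}r^{-n}$.

**Networks.** A *network* is a connected loopless multigraph with two distinct poles, the source and the sink, such that adding a new edge between the poles gives a planar multigraph with no cut vertex. The other vertices are *inner*. They are labelled, and are marked by $x$ in exponential generating functions.

A *core* is a simple network with non-adjacent poles and at least four vertices that becomes 3-connected when the poles are joined. By Trakhtenbrot's decomposition theorem (see [10]), every network is of exactly one of four kinds:

* a single edge;
* a series composition of at least two non-series networks;
* a parallel composition of at least two non-parallel networks;
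* a core whose edges are replaced by networks.

In each case the decomposition is unique. By Whitney's theorem, a labelled 3-connected planar graph has exactly two embeddings in the oriented sphere.

**Blocks.** Let $B$ and $C$ be the exponential generating functions of 2-connected and connected planar graphs, where a single edge counts as 2-connected. Put $F(z)=zC'(z)$. Let $B_k$ and $C_k$ count such graphs with an unlabelled root vertex of degree $k$, and put $B^\bullet(x,w)=\sum_kB_k(x)w^k$.

A rooted connected graph is a set of blocks at the root, with a rooted connected graph attached at each of their other vertices. Hence
$$\sum_kC_k(z)w^k=\exp B^\bullet(F(z),w). \tag{6}$$

**Enumeration** ([1] and [6, Sections 2 and 4]). Let $E(x)=1+2x+\cdots$ count simple networks. Then:

* $E$ has type $3/2$ at $R\approx0.03819$, and $E(R)=E_*\approx1.09417$.
* $F$ has type $3/2$ at $\rho=Re^{-B'(R)}$, with $F_0=R$, $F_2<0$ and $F_3\ne0$.

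## 3. Eliminating the 3-connected graphs

Let $x,s,a,y$ be indeterminates, and put
$$\mathcal L=\mathbb Q[x,s^{\pm1},a^{\pm1}],\qquad \sigma=1-\frac1s,\qquad m=\frac y{1+y}.$$
The equation
$$(m-b)(a-b)=ab(s-1-xy) \tag{7}$$
can be written as $asb=am+b(b-m+axy)$. It therefore has a unique solution $b\in y\mathcal L[[y]]$, and $b=y/s+O(y^2)$. Put
$$L(y)=\tfrac12(\sigma y+m-b),\qquad \ell(y)=\log(1+y)-L(y)=\frac ys+O(y^2). \tag{8}$$
Define $Y,\Phi\in w\mathcal L[[w]]$ by
$$\ell(Y(w))=\log(1+w),\qquad \Phi(w)=x\int_0^{Y(w)}(1+y)\,\ell'(y)\,dy. \tag{9}$$

**Proposition 1.** With $E=E(x)$, substitute
$$s=1+xE,\qquad a=\frac E{1+E}+\frac{xE^2}{1+xE}-2\log\frac{1+E}2. \tag{10}$$
Then $\Phi(w)=B^\bullet(x,w)$, and $L$ becomes a power series in $x,y$ with nonnegative coefficients.

The substitution is legitimate because these series $s$ and $a$ have constant terms $1$ and $1/2$.

*Proof.* Let $H(x,r,y)$ count cores, with weight $y$ for each edge at the source and $r$ for each other edge. We only need that each coefficient $[x^n]H$ is a polynomial with nonnegative coefficients, divisible by $y$.

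**Step 1: graphs.** Let $D(x,w)$ count simple networks, with $w$ marking the degree of the source, so that $D(x,1)=E$. A series network consists of a non-series network, a cut vertex and an arbitrary network. Its generating function $S$ thus satisfies $S=(D-S)xE$, that is, $S=xED/(1+xE)$.

A simple network is a nonempty parallel composition of at most one edge and a set of networks of series or core kind. Hence
$$1+D=(1+w)\exp\left(\frac{xED}{1+xE}+H(x,E,D)\right). \tag{11}$$

In a rooted block, delete an edge at the root and take its ends as poles. The result is either two isolated poles or a simple network with non-adjacent poles. Hence
$$\partial_wB^\bullet=x\,\frac{1+D}{1+w}. \tag{12}$$

**Step 2: maps.** A *plane network* is a rooted non-separable planar map with at least two edges, with its root edge deleted. Its source is the root vertex, and multiple edges are allowed. Rooted maps have no symmetries, so labelled and unlabelled counting give the same series.

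In this step $a$ and $b$ are indeterminates. Let $\widehat D(x,a,b)$ count plane networks, with weight $b$ for each edge at the source and $a$ for each other edge. Put $\widehat E=\widehat D(x,a,a)$. Parallel components are now linearly ordered, so non-parallel plane networks are counted by $\widehat m=\widehat D/(1+\widehat D)$. We compute $\widehat m$ in two ways.

First, take a non-parallel plane network other than the single edge. Its poles are non-adjacent, and its inner vertices induce a connected graph. Restore the root edge and contract it. The resulting map is loopless and non-separable: the merged vertex is not a cut vertex, and contraction cannot make any other vertex one. Root this map at the first edge, in rotation order, that came from the source.

Conversely, take a rooted non-separable map with at least two edges and root degree $j+1$, and choose $1\le i\le j$. Split the root vertex, giving the first $i$ edges to the source and the rest to the sink. This inverts the contraction.

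If the plane network of the map has weight $x^na^lb^j$, the split network has weight $x^{n+1}a^l\,b^ia^{j+1-i}$. Since $\sum_{i=1}^jb^ia^{j+1-i}=ab(a^j-b^j)/(a-b)$, we obtain
$$(\widehat m-b)(a-b)=xab(\widehat E-\widehat D). \tag{13}$$

Second, a non-parallel plane network is an edge, a series network, or an embedded core with plane networks on its edges. By Whitney's theorem,
$$\widehat m=b+\frac{x\widehat E\widehat D}{1+x\widehat E}+2H(x,\widehat E,\widehat D).$$
In other words $b=\beta(x,\widehat E,\widehat D)$, where
$$\beta(x,r,y)=\frac y{1+y}-\frac{xry}{1+xr}-2H(x,r,y).$$
Setting $b=a$ gives $a=\beta(x,\widehat E,\widehat E)$.

**Step 3: elimination.** Up to terms of total degree at least two, $\widehat E=a$ and $\widehat D=b$. So $(x,a,b)\mapsto(x,\widehat E,\widehat D)$ is an invertible formal change of variables. Equation (13) therefore becomes the identity
$$(m-b)(a-b)=xab(r-y),\qquad\text{where } b=\beta(x,r,y),\quad a=\beta(x,r,r).$$
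The coefficient of each $x^n$ on either side is a polynomial in $r$, $y$, $(1+r)^{-1}$ and $(1+y)^{-1}$. We may thus substitute $r=E(x)$.

At $w=1$, equation (11) says that
$$H(x,E,E)=\log\frac{1+E}2-\frac{xE^2}{1+xE}.$$
Hence $\beta(x,E,E)$ is the series $a$ of (10), and $\beta(x,E,y)$ is the unique solution $b$ of (7) that vanishes at $y=0$. By (8),
$$L(y)=\sigma y+H(x,E,y).$$
The series $H(x,E(x),y)$ has nonnegative coefficients. So does $\sigma=xE/(1+xE)$, which is $x$ times the generating function of non-series simple networks. This proves the assertion about $L$.

Equation (11) now reads $\ell(D)=\log(1+w)$, so $D=Y$. By (9) and (12),
$$\partial_w\Phi=x\,\frac{1+Y}{1+w}=\partial_wB^\bullet.$$
Both $\Phi$ and $B^\bullet$ vanish at $w=0$, so they are equal. ∎

## 4. Existence of the limit law

Regard (10) as defining functions of two independent complex variables on
$$\Omega=\{(x,E):|x|<0.04,\ |E-1|<0.1\}.$$
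On $\Omega$ we have $|s-1|<0.05$. Bounding the three terms of $a-\frac12$ gives $|a-\frac12|<0.03+0.06+0.11$. So $s$ and $a$ do not vanish, and every element of $\mathcal L$ is analytic on $\Omega$. This applies to $f_k=[w^k]e^\Phi$. By (6) and Proposition 1,
$$C_k(z)=f_k\bigl(F(z),\widetilde E(z)\bigr),\qquad\text{where }\widetilde E=E\circ F.$$

The function $\widetilde E$ has type $3/2$ at $\rho$. Indeed, $F=z+z^2+\cdots$ has nonnegative coefficients, so $|F(z)|<R$ for $|z|\le\rho$, $z\ne\rho$. Near $\rho$ we have $1-F/R\sim(-F_2/R)(1-z/\rho)$, with $-F_2/R>0$. Thus $F$ maps a small enough $\Delta$-domain into that of $E$, and the two expansions compose.

For $|z|\le\rho$ we have $|F|\le R<0.04$ and $|\widetilde E-1|\le E_*-1<0.1$. After shrinking the $\Delta$-domain, $(F,\widetilde E)$ takes its values in $\Omega$. Therefore $zC_k(z)$ has type $3/2$ at $\rho$. By the chain rule, its $Z^3$ coefficient is
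$$\rho\,\bigl(F_3\,\partial_xf_k+\widetilde E_3\,\partial_Ef_k\bigr)(R,E_*).$$

In the connected model, vertex 1 has degree $k$ with probability $[z^n]zC_k/[z^n]F$. By (5) this converges to a limit $d_k$, and coefficientwise
$$p(w)=\frac\rho R\,e^{\Phi}\,\delta\Phi\,\Big|_{(x,E)=(R,E_*)},\qquad \delta=x\partial_x+\lambda\partial_E,\qquad \lambda:=\frac{R\widetilde E_3}{F_3}. \tag{14}$$
We identify $\lambda$ in Section 6.

For all planar graphs, both $zC_k$ and $F$ are multiplied by $e^{C(z)}$. Since $C=\int F(z)\,dz/z$, this factor has type $3/2$ with no $Z^3$ term. It multiplies both $Z^3$ coefficients by $e^{C(\rho)}$, so the limit is unchanged.

A planar graph has average degree less than 6. By Markov's inequality, vertex 1 has degree greater than $j$ with probability at most $6/j$, for every $n$. Hence $\sum_kd_k=1$, and part 1 is proved.

## 5. The closed form

We now compute $\Phi$ and $\delta\Phi$ at $(R,E_*)$. All identities in this section are identities of power series at the origin.

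At this point $s=1+RE_*=s_*$, so that $\sigma=3\tau^2/((3+t)(1+3t))$. Since $1+E_*=(1+2t)/(\tau(1+3t))$, equation (1) evaluates the logarithm in (10):
$$a=\frac{3t^2}{1+2t}+\frac{9t^2\tau}{(3+t)(1+3t)^2}-\frac{t^2\tau(18+36t+5t^2)}{(3+t)(1+2t)(1+3t)^2}=\frac{16t^3}{(1+3t)^2}=a_*.$$
From now on $x,s,a,\sigma$ take these values, after any differentiation. In particular,
$$x=R,\qquad ax=\frac{\tau^3}{1+3t},\qquad as=\frac{t^2(3+t)}{1+3t}.$$
Differentiating (10) gives
$$\delta x=x,\qquad\delta s=\nu s,\qquad\delta a=\alpha a,$$
with $\nu$ and $\alpha$ as in (2).

### Solving the quadratic equation

Put $v=1-\tau u$, $h=\tau+4tu$, $\gamma=16t^2/(1+3t)$ and $y_*=t/\tau$. For $y=y(u)$ as in (3),
$$1+y=\frac{(1-u)h}{\tau v},\qquad y_*-y=\frac{t(1-2u)^2}{\tau v},\qquad \frac{dy}{du}=\frac{t(1-2u)(3+t-2\tau u)}{\tau v^2}. \tag{15}$$

We claim that $b=\gamma uv/h$. With this value of $b$, factoring three quadratics in $u$ gives
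$$m-b=\frac{t\tau u(3-4u)}{(1+3t)(1-u)},\quad a-b=\frac{\gamma\tau(1-u)(u_1-u)}h,\quad E_*-y=\frac{t(3-4u)(u_1-u)}{\tau v}. \tag{16}$$
Hence $(m-b)(a-b)=axb(E_*-y)$, which is (7). Uniqueness of the solution proves the claim.

By (8) and (16), the relation $\ell(y)=\log(1+w)$ is exactly the second equation of (3).

### The first integral: $\Phi=K$

By (8) and (9),
$$d\Phi=x\,dy-\frac{x\sigma}2(1+y)\,dy-\frac x2(1+y)\,d(m-b).$$
From (15) and (16),
$$x(1+y)\frac{d(m-b)}{du}=\frac{\tau^3h(1-2u)(3-2u)}{16t^2v(1-u)}=\tau+\frac{\tau^3}{4t^2}+\frac{\tau^2u}t-\frac x{1-u}-\frac{(1-x)\tau}v.$$
To check the partial fractions, compare the two residues, the leading term and the value at $u=0$, using $1-x=(1+t)^3(3t-1)/(16t^3)$. Integrating from $0$ gives $\Phi=K(u)$.

### The second integral: $\delta\Phi=N$

Integrating (9) by parts gives
$$\Phi=x\left[(1+Y)\log(1+w)-\int_0^Y\ell(y)\,dy\right].$$
The derivative of the bracket with respect to $Y$ is $\log(1+w)-\ell(Y)=0$. So $\delta Y$ does not contribute to $\delta\Phi$. Since $\delta\sigma=\nu/s$, we get
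$$\delta\Phi=\Phi+\frac{x\nu Y^2}{4s}-\frac x2\int_0^Y\delta b\,dy, \tag{17}$$
where $\delta b$ is taken at fixed $y$.

Write (7) as $b+am/b=m+as-axy$ and apply $\delta$. This gives
$$\left(\frac{am}b-b\right)\delta b=\alpha am-(\alpha+\nu)asb+(\alpha+1)axyb. \tag{18}$$
The polynomial identity
$$(3+t-4u)h-16u(1-u)v^2=\tau(1-2u)^3(3+t-2\tau u),$$
together with (15), shows that
$$(1+y)\left(\frac{am}b-b\right)=\frac{t\tau(1-2u)^2}{1+3t}\,\frac{dy}{du}.$$
Write $g=(1-2u)^2$. Multiply (18) by $1+y$, and use $(1+y)b=\gamma u(1-u)/\tau$ and $y=y_*(1-g/v)$. We obtain
$$\begin{aligned}
x\,\delta b\,\frac{dy}{du}
&=\alpha\tau\left(\frac1g-\frac1v\right)-(\alpha+\nu)\tau(3+t)\frac{u(1-u)}g+(\alpha+1)\frac{\tau^3}t\,u(1-u)\left(\frac1g-\frac1v\right)\\
&=-\frac{M\tau}t\,\frac{u(1-u)}g+\frac\tau v-\tau-(\alpha+1)\frac{\tau^2u}t.
\end{aligned}$$
The second line uses $1/g=1+4u(1-u)/g$ and $\tau^2u(1-u)/v=\tau u+t-t/v$.

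A primitive of $u(1-u)/g$ is $u^2/(2(1-2u))$. Therefore
$$-\frac x2\int_0^Y\delta b\,dy=\frac{M\tau u^2}{4t(1-2u)}+\frac12\log v+\frac{\tau u}2+\frac{(\alpha+1)\tau^2u^2}{4t}.$$
Substituting into (17) gives $\delta\Phi=N(u)$. By (14),
$$p(w)=\frac\rho R\,e^{K(u)}N(u). \tag{19}$$

## 6. Normalisation and tail

At $u=1/2$ we have $y=y_*$. Let $w_*\approx1.48489$ be the corresponding value of $w$ in (3). Direct substitution shows that $w_*=1/q$, with $q$ as in the theorem.

**Lemma 2.** The series $K(u(w))$ and $N(u(w))$ are analytic at every $w\ne w_*$ with $|w|\le w_*$. Moreover $u(1)=u_1$, and $u(w)\to1/2$ as $w\to w_*$ in this disc.

*Proof.* First regard $u$ as a function of $y$. It is the root vanishing at $y=0$ of
$$4tu^2-\bigl(t(3+t)+\tau^2y\bigr)u+\tau y=0.$$
The discriminant is $(t-\tau y)\bigl(t(3+t)^2-\tau^3y\bigr)$, whose smaller zero is $y_*$. So $u$ is analytic for $|y|<y_*$, and it tends to the double root $1/2$ as $y\to y_*$.

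In this disc $u$ omits three values:

* The value $1/2$ would force $y=y_*$. By continuity, $u<1/2$ for real $y$.
* The value $1$ would force $y=-1$, which is real, so it does not occur.
* The value $1/\tau$ is never a root of the quadratic.

Hence $L$, $K$ and $N$ are analytic functions of $y$ for $|y|<y_*$.

Letting $x\uparrow R$ in Proposition 1 shows that $L(y)$ has nonnegative coefficients. By (15) and (16), both $L$ and $L'$ have finite limits at $y_*$, and
$$L'(y_*)=\frac\sigma2+\frac{\tau^2(1+t)}{2(1+3t)}<\tau^2. \tag{20}$$

The equation for $Y(w)$ is $Y=\Psi(w,Y)$, where
$$\Psi(w,y)=w+(1+w)\bigl(e^{L(y)}-1\bigr).$$
For $|w|\le w_*$ and $|y|\le y_*$, nonnegativity of the coefficients gives
$$|\Psi|\le\Psi(w_*,y_*)=y_*,\qquad|\partial_y\Psi|\le(1+y_*)L'(y_*)<\tau<1.$$
Thus $\Psi(w,\cdot)$ is a contraction of the closed disc $|y|\le y_*$. Its unique fixed point depends continuously on $w$ and equals $y_*$ at $w_*$.

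If $w\ne w_*$, then $|1+w|<1+w_*$, so the fixed point lies in the open disc. It is then analytic at $w$ by the implicit function theorem, and near $0$ it equals $Y(w)$. Composing with $K$ and $N$ proves their analyticity, and continuity gives the limit at $w_*$.

Finally, at $u=u_1$, equation (16) gives $y=E_*$ and $b=a$. By (8) and (10), $\ell(E_*)=\log2$. Hence $Y(1)=E_*$, and $u(1)=u_1$. ∎

**Proof of part 2.** Letting $x\uparrow R$ in Proposition 1 gives $B_k(R)=[w^k]K(u(w))$. By Lemma 2,
$$B'(R)=\sum_kB_k(R)=K(u_1).$$
Thus $\rho/R=e^{-K(u_1)}$, and (19) becomes (4). Since $p(1)=1$, we have $N(u_1)=1$.

It remains to see that this equation determines $\lambda$. By (2) we can write $N=P+\lambda Q$, with $P$ and $Q$ independent of $\lambda$ and
$$Q(u)=\frac Rs\left(\frac{Ry^2}{4s}+\frac{\tau(3+t)u^2}{4(1-2u)}\right)+\frac1a\left(\frac1{s^2}-\frac{E_*^2}{(1+E_*)^2}\right)\frac{\tau^2u^3}{2t(1-2u)}.$$
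Both terms are positive at $u_1$, so the solution is unique. Evaluating these elementary functions gives $P(u_1)\approx0.03960$ and $Q(u_1)\approx0.0042193$. Hence
$$\lambda\approx227.62,\qquad\nu\approx8.3845,\qquad\alpha\approx-311.05,\qquad M\approx135.12.$$
In particular $M>0$. ∎

**Proof of part 3.** By (20), $\ell'(y_*)=\tau-L'(y_*)=\theta>0$. The function $w(u)$ in (3) is analytic at $u=1/2$. From $\log(1+w)=\ell(y)$ and the middle identity in (15),
$$1-qw=\omega(1-2u)^2+O\bigl((1-2u)^3\bigr),\qquad \omega=\frac{2t\theta(1+q)}{1-t^2}>0.$$
So near $w_*$, the quantity $1-2u$ is an analytic function of $W=\sqrt{1-qw}$, with
$$1-2u=W/\sqrt\omega+O(W^2).$$
The sign is fixed by $u<1/2$ for real $w<w_*$. Together with Lemma 2 and compactness, this continues $p$ to a $\Delta$-domain at $w_*$.

The function $K$ is analytic at $u=1/2$, while $N$ has a simple pole there. By (4),
$$p(w)=e^{K(1/2)-K(u_1)}\,\frac{M\tau}{16t}\,\frac{\sqrt\omega}{\sqrt{1-qw}}+O(1).$$
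The transfer theorem gives $d_k\sim ck^{-1/2}q^k$ with the stated constant $c>0$. ∎

## 7. Comparison with the published values

The first coefficients of $e^\Phi$, computed from (7)–(9), are $f_0=1$ and
$$f_1=x,\qquad f_2=\frac{x(x+s-1)}2,\qquad f_3=\frac x6\left[(s-1)\left(s-2+\frac1a\right)+x(2s-3)+x^2\right].$$
The formula $d_k=(\rho/R)\,\delta f_k$ then gives
$$d_0=0,\qquad d_1=\rho\approx0.03673,\qquad d_2\approx0.16258,\qquad d_3\approx0.23544.$$
These values, and those of $c$ and $q$, agree with [3]. The expression for $q$ in the arXiv version of [3] omits the factor $t$ in the exponent, but the numerical value printed there matches the expression given here.
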